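# The price of anarchy in congestion games with non-separable costs: exact bounds and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the price of anarchy (PoA) of congestion games in which the cost of an arc may depend on the flows of all arcs. For non-atomic games whose cost map is a sum of homogeneous terms of degree at most $\beta$ and asymmetry at most $\alpha\in[0,1]$, we give the worst-case PoA in closed form. It grows from Roughgarden's bound for separable polynomials at $\alpha=0$ to $(\beta+1)^{\beta+1}/\beta^\beta$ at $\alpha=1$. The latter value is also the exact PoA of monotone polynomial cost maps of degree $\beta$ with non-negative coefficients, however asymmetric they are. For atomic games, we obtain the exact PoA of non-decreasing monotone cost maps with growth of degree $\beta$.

We then solve, for polynomial cost maps with non-negative coefficients, the convergence problem raised by Wu, Möhring, Ren and Xu. For every such map we identify the worst-case limit of the non-atomic, atomic and mixed PoAs under growing total demand, and we characterize when this limit is 1. The criterion is a degree-weighted symmetry of the Jacobian. It can fail for the gradient of a strictly convex potential, and it can hold for an asymmetric map.

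**Keywords:** congestion games, non-separable and asymmetric costs, price of anarchy, heavy traffic

## 1 Introduction

Two kinds of results describe the inefficiency of selfish routing. The first gives the exact worst-case PoA of a class of cost functions. For polynomials of degree $\beta$ it is $\Theta(\beta/\ln\beta)$ in non-atomic games [13], and it is also known exactly in atomic games [1]. The second says that the worst case disappears in heavy traffic. For polynomial costs, the PoA tends to 1 as the total demand grows, in non-atomic games [4, 16] and in atomic games with bounded individual demands [17].

These results assume *separable* costs: the cost of an arc depends only on its own flow. Junctions, two-way streets and different vehicle classes violate this assumption. The general traffic equilibrium model of Smith [15] and Dafermos [6] therefore uses a cost *map* whose Jacobian need be neither diagonal nor symmetric.

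Much less is known in that model. The bounds of Perakis [11] for nonlinear asymmetric costs involve a constant that can be infinite even for BPR cost functions. The behavior under growing demand is posed as an open topic by Wu, Möhring, Ren and Xu [17, Section 4]. This leaves two questions. How large can the PoA be for a given degree and a given asymmetry? And when does a large demand remove the inefficiency?

### 1.1 Our contribution

We measure asymmetry by a number $\alpha\in[0,1]$. Gradients of convex functions have $\alpha=0$, and $\alpha=1$ requires only monotonicity. Let $H(q)=-q\ln q-(1-q)\ln(1-q)$, and put

$$R(\beta,\alpha):=e^{(\beta+1)H(q)},\qquad\text{where } q\in[0,\tfrac12]\text{ solves } q(1-q)=\frac{\alpha\beta}{(\beta+1)^2}. \tag{1.1}$$

We show that $R(\beta,\alpha)$ is the exact non-atomic PoA of homogeneous cost maps of degree $\beta$ and asymmetry at most $\alpha$. When terms of lower degree and constants are added, the exact PoA becomes

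$$\rho(\beta,\alpha):=\max_{0\le t\le1}\ \frac{1}{1-t+t^{\beta+1}/R(\beta,\alpha)}, \tag{1.2}$$

see Theorem 3.1. Three parallel arcs attain this value. The proof rests on a sharp Hölder inequality for homogeneous monotone maps, see Lemma 3.1.

Without any bound on the asymmetry, monotone polynomial maps of degree $\beta$ have a PoA of exactly $(\beta+1)^{\beta+1}/\beta^\beta\approx e\beta$, see Theorem 3.2. So arbitrary monotone interactions between arcs cost only a factor $\Theta(\ln\beta)$ compared with separable costs. Theorem 3.3 is the atomic counterpart, and covers pure, mixed and coarse correlated equilibria.

We then consider growing demand for an arbitrary polynomial cost map with non-negative coefficients, monotone or not. Theorem 3.4 identifies the worst-case limit of the PoAs and bounds the error at finite demand, with no condition on the proportions of the demands. Theorem 3.5 characterizes the maps for which the limit is 1. Separable polynomials satisfy this criterion, but a simple model of a two-way street does not.

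### 1.2 Related work

#### 1.2.1 Existence of equilibria

Non-atomic equilibria of a continuous cost map are the solutions of a variational inequality, and they always exist [15, 6]. Atomic games with non-separable costs always have mixed Nash equilibria. The existence of pure ones is studied by Harks, Klimm and Matuschke [9].

#### 1.2.2 Worst-case upper bounds on the price of anarchy

Chau and Sim [2] extended the separable bounds to symmetric cost maps. Perakis [11] introduced a degree of asymmetry $c^2$, which corresponds to $1/(1-\alpha)$. For affine maps she proved the bound $4/(4-c^2)$ when $c^2\le2$, and $c^2$ otherwise. Her nonlinear bounds also depend on a Jacobian similarity constant, which compares the Jacobians at different feasible flows. It is infinite for BPR functions of degree greater than 1 as soon as some arc may be either used or empty. Han, Sun and Ang [8] refined these bounds with a further parameter of the instance. Our bounds depend only on degree and asymmetry. For affine maps with small $\alpha$, the bound of Perakis remains the better one, since our class with $\beta=1$ contains nonlinear maps.

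Correa, Schulz and Stier-Moses [5] gave a general framework for non-separable costs. It shows that, for monotone maps, an equilibrium costs no more than an optimum for twice the demand. The upper bound in Theorem 3.2 is a rescaled form of that argument, and the new part is its tightness. The value 4 for $\beta=1$ also occurs in priority-based routing [7]. Without monotonicity the PoA is unbounded, already for affine maps [10].

We use the smoothness method and its duality with lower bounds [14], and cyclic constructions as in [3].

#### 1.2.3 Convergence of the price of anarchy

Convergence to 1 for separable costs was shown by Colini-Baldeschi, Cominetti, Mertikopoulos and Scarsini [4] and by Wu, Möhring, Chen and Xu [16] for non-atomic games, and in [17] for atomic games. We take the notion of a tight path from these papers. We know of no earlier convergence analysis for non-separable cost maps.

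### 1.3 Outline of the paper

Section 2 introduces the model. Sections 3.1 and 3.2 present the worst-case bounds, and Section 3.3 the convergence results. Section 4 lists what remains open. The detailed proofs are in the Appendix.

## 2 Model and Preliminaries

### 2.1 Atomic and non-atomic congestion games

A *combinatorial structure* consists of a finite set $A$ of arcs, a finite set $\mathcal K$ of origin-destination (O/D) pairs, and a non-empty set $\mathcal P_k$ of paths for each $k\in\mathcal K$. A path is any non-empty subset of $A$. Pair $k$ has a demand $d_k$, and $T=\sum_kd_k>0$ is the total demand.

A flow distributes every $d_k$ over $\mathcal P_k$. We write $f^k_a$ for the amount that pair $k$ sends over arc $a$, and $f=\sum_kf^k\in\mathbb R^A_+$. In a *non-atomic* game, demands can be split arbitrarily. In an *atomic* game, $d_k$ is the sum of the demands $d_i\le d_{max}$ of finitely many agents, and each agent $i$ uses a single path $p_i$.

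A *cost map* is a continuous map $\tau:\mathbb R_+^A\to\mathbb R^A_+$. A path $p$ costs $\tau_p(f)=\sum_{a\in p}\tau_a(f)$, and the total cost is
$$C(f)=\langle\tau(f),f\rangle .$$
We assume that no arc is free, i.e., $C(x)>0$ for $x\ne0$. We write $e_a$ for a unit vector, and $\mathbf 1_p=\sum_{a\in p}e_a$.

### 2.2 Equilibria and the price of anarchy

A non-atomic flow $f$ is an *equilibrium* if every pair uses only its cheapest paths. Then
$$\langle\tau(f),f^k-y^k\rangle\le0\qquad\text{for all flows $y$ and all }k\in\mathcal K. \tag{2.1}$$

In an atomic game, agent $i$ pays $d_i\tau_{p_i}(f)$. A distribution over path profiles is a *correlated equilibrium* if no agent can lower his expected cost by replacing $p_i$ with $\pi(p_i)$, for any map $\pi$ on his paths. It is a *coarse correlated equilibrium* if this holds for constant maps $\pi$. Pure and mixed Nash equilibria are correlated equilibria.

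Each PoA is the largest expected total cost of an equilibrium, divided by the minimum cost of a flow of the same game. We write $\rho_{nat}$ for non-atomic games. For atomic games we write
$$\rho_{at}\le\rho_{mix}\le\rho_{cor}\le\rho_{cce}$$
for pure (if they exist), mixed, correlated and coarse correlated equilibria, respectively.

### 2.3 Monotonicity, degree and asymmetry

A map $\tau$ is *monotone* if $\langle\tau(x)-\tau(y),x-y\rangle\ge0$ for all $x,y\ge0$. It is *non-decreasing* if every $\tau_a$ is non-decreasing in every coordinate. It is *homogeneous of degree $j$* if $\tau(tx)=t^j\tau(x)$ for $t>0$. Throughout, a *polynomial cost map* has non-negative coefficients.

**Definition 2.1.** Let $\tau$ be continuously differentiable on the open orthant. Write its Jacobian as $J=S+W$, with $S$ symmetric and $W$ antisymmetric. We say that $\tau$ has *asymmetry at most $\alpha\in[0,1]$* if, at every $x>0$, the matrix $S$ is positive semidefinite and
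$$(1-\alpha)\langle Wu,v\rangle^2\le\alpha\langle Su,u\rangle\langle Sv,v\rangle\qquad\text{for all }u,v\in\mathbb R^A. \tag{2.2}$$

Such a map is monotone. If $S$ is invertible and $\alpha<1$, then (2.2) says that Perakis' constant $c^2=\|S^{-1/2}JS^{-1/2}\|^2$ is at most $1/(1-\alpha)$.

For a real number $\beta\ge1$ we consider two classes of cost maps.

- $\mathcal H(\beta,\alpha)$ consists of the finite sums of a non-negative constant vector and of continuous non-negative maps, each of which is homogeneous of some degree in $(0,\beta]$ and has asymmetry at most $\alpha$.
- $\mathcal M(\beta)$ consists of the monotone cost maps with $C(tx)\le t^{\beta+1}C(x)$ for all $x\ge0$ and $t\ge1$.

The class $\mathcal H(\beta,0)$ contains all separable polynomial cost maps of degree at most $\beta$. The class $\mathcal M(\beta)$ contains $\mathcal H(\beta,1)$ and all monotone polynomial cost maps of degree at most $\beta$.

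## 3 The PoAs for non-separable cost maps

### 3.1 Exact bounds for the non-atomic PoA

**Theorem 3.1.** *Let $\beta\ge1$ and $\alpha\in[0,1]$.*

*a) The largest value of $\rho_{nat}$ over all games with a cost map in $\mathcal H(\beta,\alpha)$ is $\rho(\beta,\alpha)$. It is attained on at most three parallel arcs.*

*b) The largest value of $\rho_{nat}$ over all games whose cost map is homogeneous of degree $\beta$ and has asymmetry at most $\alpha$ is $R(\beta,\alpha)$. It is attained on two parallel arcs, at every total demand.*

*In both cases the worst cost map can be chosen non-decreasing.*

With $R=R(\beta,\alpha)$, the maximum in (1.2) equals
$$\rho(\beta,\alpha)=\begin{cases}\Big(1-\frac{\beta}{\beta+1}\big(\frac R{\beta+1}\big)^{1/\beta}\Big)^{-1}&\text{if }R\le\beta+1,\\ R&\text{if }R\ge\beta+1.\end{cases}$$
For $\alpha=0$ we have $R=1$ and recover the bound of [13]. For the usual BPR degree $\beta=4$, the rounded values are as follows.

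| $\alpha$ | 0 | 0.01 | 0.1 | 0.5 | 1 |
|---|---|---|---|---|---|
| $R(4,\alpha)$ | 1 | 1.06 | 1.52 | 4.42 | 12.21 |
| $\rho(4,\alpha)$ | 2.15 | 2.19 | 2.46 | 4.46 | 12.21 |

The upper bounds follow from the next lemma. For $h(x)=(x_a^j)_{a\in A}$ it is Hölder's inequality.

**Lemma 3.1.** *Let $h:\mathbb R_+^A\to\mathbb R_+^A$ be continuous, homogeneous of degree $j>0$, and of asymmetry at most $\alpha$. Put $C_h(x)=\langle h(x),x\rangle$. Then, for all $x,y\ge0$,*
$$\langle h(x),y\rangle^{j+1}\le R(j,\alpha)\,C_h(x)^j\,C_h(y).$$

We prove Lemma 3.1 in Appendix A.1 and Theorem 3.1 in Appendix A.2.

The homogeneous parts of a monotone polynomial map need not be monotone, so Theorem 3.1 does not cover all such maps. Nevertheless, the bound for $\alpha=1$ persists.

**Theorem 3.2.** *Every game with a cost map in $\mathcal M(\beta)$ satisfies*
$$\rho_{nat}\le\frac{(\beta+1)^{\beta+1}}{\beta^\beta}.$$
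*For integer $\beta$, equality is attained at every total demand by two parallel arcs with a monotone polynomial cost map of degree $\beta$.*

For the upper bound, let $f$ be an equilibrium, $y$ a flow, and $t>1$. By (2.1), monotonicity and $\tau\ge0$,
$$t\,C(f)\le\langle\tau(f),ty\rangle\le C(f)+C(ty)\le C(f)+t^{\beta+1}C(y).$$
The choice $t=(\beta+1)/\beta$ gives the bound. Example 3.1 shows that it is tight.

**Example 3.1.** Consider two parallel arcs. Put $\sigma=x_1+\frac{\beta}{\beta+1}x_2$ and
$$\tau_1(x)=\sigma^{\beta-1}x_1,\qquad \tau_2(x)=\sigma^{\beta-1}\Big(x_1+\frac{\beta}{(\beta+1)^2}x_2\Big).$$
This is the map (A.4) for $\alpha=1$, and so it is monotone. The flow $(T,0)$ is an equilibrium of cost $T^{\beta+1}$. The flow $(0,T)$ costs $T^{\beta+1}\beta^\beta/(\beta+1)^{\beta+1}$.

### 3.2 An exact bound for the atomic and mixed PoAs

Let $\xi>0$ solve $\beta\xi^2(1+\xi)^{\beta-1}=1$, and put
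$$B:=\frac1\xi+(1+\xi)^\beta,\qquad \Psi_\beta:=\min_{\zeta>B}\frac{\zeta(1+\zeta)^\beta}{\zeta-B}.$$
For instance, $\Psi_1=7+4\sqrt3$.

**Theorem 3.3.** *Every atomic game with a non-decreasing cost map in $\mathcal M(\beta)$ satisfies $\rho_{cce}\le\Psi_\beta$. There is such a game with two agents of demand 1 and $\rho_{at}=\Psi_\beta$.*

*For integer $\beta$, there is a game with a monotone polynomial cost map of degree $\beta$ and $\rho_{at}\ge1/(\beta\xi^{\beta+1})$. Both this value and $\Psi_\beta$ are $\big((1+o(1))\beta/\ln\beta\big)^{\beta+1}$.*

Separable polynomials give the same asymptotic form [1]. In contrast to the separable case, equal demands do not improve the worst case here. The proof is in Appendix A.3.

### 3.3 Convergence results for arbitrary polynomial cost maps

Now let $\tau$ be any polynomial cost map on $A$. It need not be monotone. A game is *over $\tau$* if its arc set consists of one or more disjoint copies of $A$, each with its own copy of $\tau$. One may think of $\tau$ as a list of junction types that can occur repeatedly. This is the analogue of a class of separable cost functions.

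Let $\beta_a$ be the degree of the non-zero polynomial $t\mapsto\tau_a(te_a)$. Put $w_a=1/(\beta_a+1)$ and $\beta=\max_a\beta_a$. The *weight* of a monomial $\prod_bx_b^{m_b}$ is $\sum_bm_bw_b$.

**Definition 3.1.** The map $\tau$ is *tame* if every monomial of $C$ has weight at most 1. Equivalently, for each $a$, every monomial of $\tau_a$ has weight at most $1-w_a$. The *principal part* $\tau^\infty_a$ then consists of the terms of $\tau_a$ of weight exactly $1-w_a$, and $C^\infty(x):=\langle\tau^\infty(x),x\rangle$.

A tame map has total degree $\beta$. If all $\beta_a$ are equal, then $\tau^\infty$ is its homogeneous part of highest degree.

For tame $\tau$, let $\rho_\infty(\tau)$ be the least $\rho$ for which there are multipliers $\nu_j\ge0$, one for each degree $j\in\{\beta_a:a\in A\}$, such that
$$C^\infty(x)+\sum_{a\in A}\nu_{\beta_a}\,\tau_a^\infty(x)\,(y_a-x_a)\le\rho\,C^\infty(y)\qquad\text{for all }x,y\ge0. \tag{3.1}$$
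This minimum exists and is at least 1, see Appendix A.4. If $\tau$ is not tame, we put $\rho_\infty(\tau)=\infty$.

A tame map with $\beta=0$ is constant, and then all PoAs equal 1. For $\beta\ge1$, let $\delta>0$ be the largest number such that $\delta\le\frac1{\beta(\beta+1)}$ and no monomial of $C$ has its weight in $(1-\delta,1)$.

**Theorem 3.4.** *Let $\tau$ be a polynomial cost map.*

*a) Let $\tau$ be tame with $\beta\ge1$, and put*
$$\eta:=T^{-\delta}+d_{max}\,T^{-1/(\beta+1)}.$$
*For every combinatorial structure over $\tau$ there is a constant $\kappa$ such that, for all demands with $T\ge1$ and $\kappa\eta<1$,*
$$\rho_{cor}\le\frac{\rho_\infty(\tau)}{1-\kappa\eta}.$$
*The same bound holds for $\rho_{nat}$ with $d_{max}=0$.*

*b) For every $\rho<\rho_\infty(\tau)$ there are a combinatorial structure over $\tau$ and a sequence of demands with $T\to\infty$ along which $\liminf\rho_{nat}>\rho$ and, with agents of demand 1, $\liminf\rho_{at}>\rho$.*

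So $\rho_\infty(\tau)$ is the common worst-case limit of the non-atomic, atomic, mixed and correlated PoAs when $T\to\infty$ and $d_{max}=o(T^{1/(\beta+1)})$. The proof is in Appendices A.4 and A.5.

**Theorem 3.5.** *A polynomial cost map satisfies $\rho_\infty(\tau)=1$ if and only if it is tame, $C^\infty$ is convex on $\mathbb R_+^A$, and*
$$(\beta_a+1)\,\partial_b\tau_a^\infty=(\beta_b+1)\,\partial_a\tau_b^\infty\qquad\text{for all }a,b\in A. \tag{3.2}$$
*If $\tau$ is monotone, then it is tame, and (3.2) alone is necessary and sufficient.*

*If all $\beta_a$ equal $\beta\ge1$ and $\tau$ has asymmetry at most $\alpha$, then $\rho_\infty(\tau)\le R(\beta,\alpha)$, which is $1+O(\alpha\ln\frac1\alpha)$ as $\alpha\to0$.*

The proof is in Appendix A.6. For monotone maps, convergence to 1 in all games over $\tau$ can thus be decided by comparing coefficients.

When $\rho_\infty(\tau)=1$, Theorem 3.4a also controls the random PoA of [17], i.e., the realized cost of a mixed equilibrium divided by the optimal cost. This ratio is always at least 1. By Markov's inequality, it exceeds $1+s$ with probability $O(\eta/s)$ as $\eta\to0$.

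**Example 3.2.** Model a two-way street by
$$\tau_1=1+(x_1+\epsilon x_2)^4,\qquad\tau_2=1+(x_2+\epsilon x_1)^4,\qquad0<\epsilon<1.$$
Condition (3.2) fails, although the two directions play identical roles. So there are games built from such streets whose PoA does not tend to 1.

**Example 3.3.** Let $\tau=(2x_1+x_2^2,\ \gamma x_1x_2+4x_2^3)$ with $\gamma\in\{1,2\}$. Both maps are monotone, with $(\beta_1,\beta_2)=(1,3)$ and $\tau^\infty=\tau$. Condition (3.2) reads $4x_2=4\gamma x_2$.

For $\gamma=2$, the map is the gradient of the strictly convex potential $x_1^2+x_1x_2^2+x_2^4$, and yet $\rho_\infty(\tau)>1$. For $\gamma=1$, the Jacobian is asymmetric, and $\rho_\infty(\tau)=1$.

## 4 Summary

We have determined the worst-case PoA of non-separable cost maps in terms of degree and asymmetry, and the worst-case limit of the PoAs for every polynomial cost map. Under monotonicity, the non-atomic PoA is at most linear in the degree. But a large demand guarantees efficiency only under the weighted symmetry (3.2).

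Some questions remain. For $0<\alpha<1$, the worst maps in Theorem 3.1 are in general not polynomial, so the exact bound for the polynomial subclass is open. The worst map in Theorem 3.3 is only piecewise polynomial, and for polynomial maps we know the atomic PoA only up to a factor $(1+o(1))^\beta$. Finally, we do not claim that the exponent $\delta$ in Theorem 3.4 is optimal.

## A Detailed Proofs

### A.1 Proof of Lemma 3.1

We first rewrite (2.2). For vectors $u,v$, put
$$\omega=\langle Wu,v\rangle,\qquad\Delta=\langle Su,u\rangle\langle Sv,v\rangle-\langle Su,v\rangle^2.$$
Replacing $v$ by $v-su$ does not change $\omega$. Minimizing over $s$ shows that, for positive semidefinite $S$, condition (2.2) is equivalent to
$$\omega^2\le\alpha(\Delta+\omega^2)\qquad\text{for all }u,v. \tag{A.1}$$
Note that
$$2\omega=\langle Ju,v\rangle-\langle Jv,u\rangle,\qquad \Delta+\omega^2=\langle Ju,u\rangle\langle Jv,v\rangle-\langle Ju,v\rangle\langle Jv,u\rangle.$$

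Let $h$ be homogeneous of degree $j$, and put $n=j+1$. Along a segment $z(t)=x+tu$ in the open orthant, define
$$\varphi(t)=C_h(z(t)),\qquad\psi(t)=\langle h(z(t)),u\rangle,\qquad r=\psi/\varphi,$$
the last wherever $\varphi>0$. Euler's identity $Jz=jh(z)$ gives $\langle Jz,z\rangle=j\varphi$ and $\langle Jz,u\rangle=j\psi$. Moreover, $\langle Ju,u\rangle=\psi'$ and $\langle Ju,z\rangle=\varphi'-\psi$. For the pair $(u,z)$ we therefore obtain
$$2\omega=\varphi\cdot\Big(\frac{\varphi'}\varphi-nr\Big),\qquad\Delta+\omega^2=j\varphi^2\,(r'+r^2). \tag{A.2}$$

We now prove the lemma. By continuity, we may assume $x,y>0$ and $\alpha>0$. Let $q\in(0,\frac12]$ solve $q(1-q)=\alpha j/n^2$. If $h(x)=0$, there is nothing to prove. Otherwise $C_h(x)>0$ and $\langle h(x),y\rangle>0$. Both sides of the claim are homogeneous of degree $n$ in $y$, so we may rescale $y$ such that
$$\langle h(x),y\rangle=\frac{C_h(x)}{1-q}.$$

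Take $u=y-x$ and $t\in[0,1]$. Then $r(0)=q/(1-q)>0$. Since $\psi'\ge0$, the function $\psi$ stays positive. Hence $h(z)\neq0$, and so $\varphi>0$ and $r>0$ on $[0,1]$.

By (A.1), (A.2) and the inequality of arithmetic and geometric means,
$$\frac{\varphi'}{n\varphi}\ \ge\ r-2\sqrt{q(1-q)(r'+r^2)}\ \ge\ r-q\,\frac{r'+r^2}{r}-(1-q)r\ =\ -q\,\frac{r'}r .$$
Thus $\varphi^{1/n}r^q$ is non-decreasing. Also $r(1)=1-\langle h(y),x\rangle/C_h(y)\le1$. Hence
$$C_h(y)^{1/n}\ge C_h(x)^{1/n}\Big(\frac q{1-q}\Big)^q,$$
and so
$$\langle h(x),y\rangle=\frac{C_h(x)}{1-q}\le q^{-q}(1-q)^{-(1-q)}\,C_h(x)^{j/n}C_h(y)^{1/n}.$$
The constant is $e^{H(q)}=R(j,\alpha)^{1/n}$. $\square$

### A.2 Proof of Theorem 3.1

Put $n=\beta+1$, $R=R(\beta,\alpha)$ and $t_*=\min\{1,(R/n)^{1/\beta}\}$. The maximum in (1.2) is attained at $t_*$.

**Upper bounds.** An equilibrium $f$ and a flow $y$ satisfy $C(f)\le\langle\tau(f),y\rangle$. With Lemma 3.1, this gives the upper bound in b).

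For a), put
$$\lambda=\frac{R}{n\,t_*^\beta}\ge1,\qquad\mu=\frac{\beta t_*}n<1.$$
Then $\lambda/(1-\mu)=\rho(\beta,\alpha)$. It suffices to show, for every term $h$ of $\tau$, that
$$\langle h(x),y\rangle\le\lambda C_h(y)+\mu C_h(x)\qquad\text{for all }x,y\ge0. \tag{A.3}$$
Indeed, summing over the terms then yields $C(f)\le\lambda C(y)+\mu C(f)$.

For the constant term, (A.3) follows from $\lambda\ge1$. Let $h$ have degree $j\in(0,\beta]$, and put $p=1/(j+1)\in[1/n,1)$. Let $q(p)\le\frac12$ solve $q(1-q)=\alpha p(1-p)$. Lemma 3.1 bounds the left side of (A.3) by $e^{H(q(p))}C_h(x)^{1-p}C_h(y)^p$. By the weighted inequality of arithmetic and geometric means, the right side is at least $e^{H(p)}\lambda^p\mu^{1-p}C_h(x)^{1-p}C_h(y)^p$. So we need that
$$D(p):=H(p)-H(q(p))+p\ln\lambda+(1-p)\ln\mu\ \ge\ 0\qquad\text{on }[1/n,1].$$

At the endpoints, $D(1)=\ln\lambda\ge0$ and
$$nD(1/n)=\ln\Big(\frac{n^n}{\beta^\beta}\cdot\frac{\lambda\mu^\beta}{R}\Big)=0.$$
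It remains to show that $D$ is concave. Direct integration gives
$$H(p)=\int_0^\infty\ln\frac{(s+p)(s+1-p)}{s(s+1)}\,ds.$$
With $v=p(1-p)$, it follows that
$$H(p)-H(q(p))=\int_0^\infty\ln\frac{s^2+s+v}{s^2+s+\alpha v}\,ds .$$
The derivative of the integrand with respect to $v$ is
$$\frac{(1-\alpha)(s^2+s)}{(s^2+s+v)(s^2+s+\alpha v)},$$
which is non-negative and non-increasing in $v$. So the integral is a non-decreasing concave function of $v$, and $v$ is concave in $p$. Hence $D$ is concave, and (A.3) follows.

**Lower bounds.** For $\alpha=0$, part b) is trivial, and a) is attained by Pigou's two arcs with costs $x_1^\beta$ and $1$ [12, 13].

Let $\alpha>0$, and take $q$ from (1.1). Then $0<q\le1/n$, and $m:=(1-q)/q\ge1$. For $(s,v)\in\mathbb R_+^2$, put $\sigma=s+v$, $\ell=ms+v$, and
$$F(s,v):=\sigma^{n(1-q)-1}\,\ell^{\,nq-1}\cdot(ms,\ ms+\sigma),\qquad F(0,0):=0.$$
This map is continuous, non-negative and homogeneous of degree $\beta$, and $C_F=\sigma^{n(1-q)}\ell^{\,nq}$.

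*The map $F$ has asymmetry at most $\alpha$.* By homogeneity, it suffices to consider the points $z=(1-t,t)$ with $0<t<1$. Take $u=(-1,1)$. Then $\varphi=\ell^{nq}$, $r=1/\ell$ and $\ell'=1-m$. Hence
$$r'+r^2=\frac m{\ell^2},\qquad\frac{\varphi'}\varphi-nr=-\frac{2n(1-q)}\ell .$$
By (A.2) and $\alpha\beta=n^2q(1-q)$, inequality (A.1) holds with equality for the basis $(u,z)$. In particular, $\Delta\ge0$. Together with $\langle Sz,z\rangle=\beta\varphi>0$, this shows that $S$ is positive semidefinite. For any other pair of vectors in the plane, $\omega^2$ and $\Delta$ are multiplied by the same squared determinant. So (A.1) holds for all pairs.

*The map $F$ is non-decreasing.* Put $\theta=1-nq\in[0,1)$. The form
$$F=\sigma^{\beta-1}(\sigma/\ell)^\theta\,(ms,\ ms+\sigma)$$
shows that $F$ is non-decreasing in $v$, since $\sigma/\ell$ is. The form
$$F=\sigma^{\beta-1+\theta}\,\ell^{1-\theta}\,(ms/\ell,\ 1+s/\ell)$$
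shows that $F$ is non-decreasing in $s$.

If $E$ is a positive diagonal matrix, then $x\mapsto EF(Ex)$ has the Jacobian $EJE$. So it again has asymmetry at most $\alpha$. We use
$$h(x):=m^{-nq}\,EF(Ex),\qquad E=\operatorname{diag}(1,\,1-q). \tag{A.4}$$
Then $h(1,0)=(1,1)$, and
$$C_h(0,t)=\frac{(1-q)^nt^n}{m^{nq}}=\frac{t^n}R .$$

On two parallel arcs with cost map $h$, the flow $(T,0)$ is an equilibrium, and it costs $R$ times as much as $(0,T)$. This proves b).

For a), add a third arc of constant cost 1, and let $T=1$. The flow $(1,0,0)$ is an equilibrium of cost 1. The flow $(0,t_*,1-t_*)$ costs $1-t_*+t_*^n/R=1/\rho(\beta,\alpha)$. $\square$

### A.3 Proof of Theorem 3.3

**Upper bound.** Let $x,y\ge0$ and $z=x+y$. Put $X=\langle\tau(z),x\rangle$ and $Y=\langle\tau(z),y\rangle$. Monotonicity at the points $z$ and $(1+\xi)x$, together with $\tau\ge0$ and the growth condition, gives
$$Y-\xi X\ \ge\ \big\langle\tau((1+\xi)x),\,y-\xi x\big\rangle\ \ge\ -\xi(1+\xi)^\beta C(x).$$
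In the same way, $X-\zeta Y\ge-\zeta(1+\zeta)^\beta C(y)$ for every $\zeta>0$. Eliminating $X$ yields
$$\Big(\zeta-\frac1\xi\Big)\langle\tau(x+y),y\rangle\le(1+\xi)^\beta C(x)+\zeta(1+\zeta)^\beta C(y). \tag{A.5}$$

Let $f$ be the random flow of a coarse correlated equilibrium, and let $y$ be an optimal atomic flow. If one agent switches to his path in $y$, the resulting flow is at most $f+y$. Since $\tau$ is non-decreasing, summing the equilibrium conditions gives $\mathbb E\,C(f)\le\mathbb E\langle\tau(f+y),y\rangle$. For $\zeta>B$, inequality (A.5) then gives
$$(\zeta-B)\,\mathbb E\,C(f)\le\zeta(1+\zeta)^\beta C(y).$$

**Lower bounds.** Let $\zeta$ attain the minimum $\Psi=\Psi_\beta$. The first-order condition and the equation $\Psi\cdot(\zeta-B)=\zeta(1+\zeta)^\beta$ give
$$\Psi=(1+\zeta)^\beta+\beta\zeta(1+\zeta)^{\beta-1},\qquad B\Psi=\beta\zeta^2(1+\zeta)^{\beta-1}. \tag{A.6}$$

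For $\alpha=1$, the map of Appendix A.2 is
$$F(s,v)=(s+v)^{\beta-1}\big(\beta s,\ \beta s+s+v\big).$$
Define a cost map on two arcs by
$$\tau(x)=\begin{cases}\big(F_2(\xi x_2,x_1),\ \xi F_1(\xi x_2,x_1)\big)&\text{if }x_2\le x_1,\\[2pt] \Psi^{-1}\big(\zeta F_1(\zeta x_1,x_2),\ F_2(\zeta x_1,x_2)\big)&\text{if }x_2\ge x_1.\end{cases}$$

Up to a positive factor and a swap of the coordinates, each formula has the form $EF(Ex)$. So each is monotone, non-decreasing and homogeneous of degree $\beta$. By the definition of $\xi$ and by (A.6), both formulas give $(B,1)$ at $(1,1)$. Hence they agree on the diagonal. Splitting a segment at the diagonal shows that $\tau$ is monotone and non-decreasing on the whole quadrant. So $\tau\in\mathcal M(\beta)$, and
$$\tau_1(1,0)=1,\qquad\tau_2(1,1)=1,\qquad\tau_2(0,1)=1/\Psi.$$

Take two copies of this pair of arcs, and two agents of demand 1. Agent $i\in\{1,2\}$ chooses between arc 1 of copy $i$ and arc 2 of the other copy. If both agents use their arc 1, each pays 1 and would also pay 1 after deviating. This is a pure Nash equilibrium of cost 2. If both use their arc 2, the total cost is $2/\Psi$. So $\rho_{at}=\Psi$.

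If we use the first formula on the whole quadrant, then $\tau$ is polynomial for integer $\beta$, and $\tau_2(0,1)=\beta\xi^{\beta+1}$. The same game then has $\rho_{at}\ge1/(\beta\xi^{\beta+1})$.

Finally, the equation for $\xi$ gives $\beta\xi\sim\ln\beta$ as $\beta\to\infty$. So
$$B=\frac1\xi\Big(1+\frac{1+\xi}{\beta\xi}\Big)\sim\frac{\beta}{\ln\beta}.$$
The choice $\zeta=B+1$ shows that $1/(\beta\xi^{\beta+1})\le\Psi_\beta\le(B+2)^{\beta+1}$. This proves the asymptotic claim. $\square$

### A.4 Proof of Theorem 3.4a

**The minimum in (3.1) exists.** Put $N_0(x)=\sum_ax_a^{\beta_a+1}$, so that $x_a\le N_0(x)^{w_a}$. Then $\tau_a^\infty(x)=O(N_0(x)^{1-w_a})$. Also $C^\infty=\Theta(N_0)$, because $C^\infty$ contains every pure power $x_a^{\beta_a+1}$. Young's inequality therefore gives
$$2\langle\tau^\infty(x),y\rangle\le C^\infty(x)+\rho\,C^\infty(y)$$
for some $\rho$. This is (3.1) with all $\nu_j=2$.

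The pairs $(\rho,\nu)$ that satisfy (3.1) form a closed set. The choice $x=e_a$, $y=2e_a$ shows that $\nu_{\beta_a}\le2^{\beta_a+1}\rho$. So the minimum is attained. The choice $y=x$ shows that it is at least 1.

**Notation.** Fix multipliers $\nu$ for $\rho_\infty=\rho_\infty(\tau)$. Inequality (3.1) can be summed over copies of $\tau$. So we may let $A$, $\tau$ and $C$ refer to the whole game. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $\tau$ and the combinatorial structure.

Put $N(x)=1+N_0(x)$. By tameness, whenever $M\ge1$ and $N(x)\lesssim M$,
$$\begin{gathered}x_a\lesssim M^{w_a},\qquad\tau_a(x)\lesssim M^{1-w_a},\qquad0\le\tau_a(x)-\tau_a^\infty(x)\lesssim M^{1-w_a-\delta},\\ \partial_b\tau_a(x)\lesssim M^{1-w_a-w_b},\qquad\partial_bC(x)\lesssim M^{1-w_b}.\end{gathered} \tag{A.7}$$
If an exponent is negative, the corresponding polynomial vanishes identically. Two distinct values $w_a,w_b$ differ by at least $\frac1{\beta(\beta+1)}\ge\delta$. Every flow $x$ has $\sum_ax_a\ge T\ge1$, and so
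$$T\lesssim N(x)\lesssim C(x). \tag{A.8}$$

For each pair $k$, put $\lambda_k=\min_{p\in\mathcal P_k}\max_{a\in p}\beta_a$ and $\bar w_k=1/(\lambda_k+1)$. Call $p\in\mathcal P_k$ *tight* if it attains this minimum, and fix a tight path $p_k^0$. All arcs $b$ of a tight path satisfy $w_b\ge\bar w_k$.

Let $y^*$ be an optimal flow, and put $L=N(y^*)$. Every path of $k$ contains an arc with $w_a\le\bar w_k$. Hence
$$d_k\le\sum_{a:\,w_a\le\bar w_k}y_a^*\lesssim L^{\bar w_k}. \tag{A.9}$$

Let $f$ be the random flow of a correlated equilibrium, or a non-atomic equilibrium. Put $M=N(f)+L$, which is random in the atomic case.

**Step I: A nearly optimal flow on tight paths.** For every $k$, move all flow of $y^*$ on non-tight paths to $p_k^0$, and call the result $y$. It is atomic if $y^*$ is.

A non-tight path of $k$ contains an arc with $w_a\le\bar w_k-\delta$. So the amount moved for $k$ is $O(L^{\bar w_k-\delta})$, and every arc $b$ gains at most $O(L^{w_b-\delta})$. Since $C$ is non-decreasing, (A.7) gives
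$$N(y)\lesssim L,\qquad C(y)\le C(y^*)+O(L^{1-\delta}). \tag{A.10}$$

**Step II: An approximate variational inequality.** Suppose that an agent $i$ of pair $k$ switches to a tight path $p$. The new flow is at most $f+d_i\mathbf 1_p$. By (A.9), we have $d_i\lesssim L^{w_b}$ for all $b\in p$. So $N(f+d_i\mathbf 1_p)\lesssim M$. By (A.7) and $w_b\ge1/(\beta+1)$,
$$\tau_a(f+d_i\mathbf 1_p)\le\tau_a(f)+O\big(d_{max}M^{1-w_a-1/(\beta+1)}\big),\qquad\tau_p(f+d_i\mathbf 1_p)\lesssim M^{1-\bar w_k}. \tag{A.11}$$

Sum the equilibrium conditions of the agents of $k$ for switching to their paths in $y$. With (A.11) and $y_a\lesssim M^{w_a}$, this yields
$$\mathbb E\langle\tau(f),f^k-y^k\rangle\le O\big(d_{max}\,\mathbb E\,M^{1-1/(\beta+1)}\big). \tag{A.12}$$
In the non-atomic case, (A.12) with $d_{max}=0$ is (2.1).

**Step III: A pair matters only on arcs of its own degree.** We claim that
$$\mathbb E\big[\tau_a(f)\,(f_a^k+y_a^k)\big]\lesssim\mathbb E\,M^{1-\delta}\qquad\text{whenever }\beta_a\ne\lambda_k. \tag{A.13}$$

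If $\beta_a<\lambda_k$, then (A.9) gives $f_a^k+y_a^k\le2d_k\lesssim M^{w_a-\delta}$. The claim follows from (A.7).

If $\beta_a>\lambda_k$, then $y_a^k=0$. Consider the deviation in which agent $i$ of pair $k$ switches to $p_k^0$ whenever $a\in p_i$. It is not profitable, so (A.11) gives
$$\mathbb E\big[\mathbf 1_{\{a\in p_i\}}\tau_a(f)\big]\le\mathbb E\big[\mathbf 1_{\{a\in p_i\}}\tau_{p_i}(f)\big]\lesssim\mathbb E\big[\mathbf 1_{\{a\in p_i\}}M^{1-\bar w_k}\big].$$
Multiplying by $d_i$ and summing over the agents of $k$ yields
$$\mathbb E[f_a^k\tau_a(f)]\lesssim\mathbb E[f_a^kM^{1-\bar w_k}].$$
In the non-atomic case the same inequality holds, since $f^k_a>0$ implies $\tau_a(f)\le\tau_{p_k^0}(f)$. Now $f_a^k\le M^{w_a}\le M^{\bar w_k-\delta}$ proves (A.13).

**Step IV: Conclusion.** Apply (3.1) to $f$ and $y$. By (A.7), replacing $\tau^\infty$ with $\tau$ causes an error of $O(M^{1-\delta})$. With (A.10), we obtain
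$$C(f)\le\rho_\infty C(y^*)+\sum_k\sum_a\nu_{\beta_a}\tau_a(f)(f_a^k-y_a^k)+O(M^{1-\delta}).$$

Take expectations. By (A.13), we may replace $\nu_{\beta_a}$ with $\nu_{\lambda_k}$ in the double sum, at an error of $O(\mathbb E\,M^{1-\delta})$. The sum then becomes $\sum_k\nu_{\lambda_k}\mathbb E\langle\tau(f),f^k-y^k\rangle$, which is bounded by (A.12). Hence
$$\mathbb E\,C(f)\le\rho_\infty C(y^*)+O\Big(\mathbb E\big[M^{1-\delta}+d_{max}M^{1-1/(\beta+1)}\big]\Big).$$

By (A.8) and $C(y^*)\le C(f)$, we have $T\lesssim M\lesssim C(f)$ in every realization. So the error term is at most $\kappa\eta\,\mathbb E\,C(f)$ for a constant $\kappa$. $\square$

### A.5 Proof of Theorem 3.4b

For $L>0$, write $L\circ x=(L^{w_a}x_a)_{a\in A}$. In the demand sequences below, $L$ runs through the $(\beta+1)!$-th powers of the positive integers. Then all $L^{w_a}$ are integers, and the demands can be split among agents of demand 1.

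**Case I: $\tau$ is not tame.** Take $|A|$ copies of $A$. For each $a\in A$, create an O/D pair with demand $|A|L^{w_a}$ whose paths are the $|A|$ single copies of $a$.

Spreading every demand uniformly puts the flow $L\circ\mathbf 1_A$ on each copy. This is a non-atomic equilibrium. It is also a pure Nash equilibrium, because $\tau$ is non-decreasing. Since $C$ has a monomial of weight greater than 1, its cost divided by $L$ tends to infinity.

Alternatively, each pair can use a copy that no other pair uses. This costs $\sum_aC(|A|L^{w_a}e_a)=O(L)$. So both PoAs tend to infinity.

**Case II: $\tau$ is tame.** For each degree $j\in\{\beta_a:a\in A\}$, put
$$G_j(x,y)=\sum_{a:\,\beta_a=j}\tau_a^\infty(x)(y_a-x_a),$$
and let
$$V(x,y)=\big(C^\infty(x)-\rho\,C^\infty(y),\ (G_j(x,y))_j\big).$$
We have $V(L\circ x,L\circ y)=L\,V(x,y)$. So the finite sums of vectors $V(x,y)$ with $x,y\ge0$ form a convex cone.

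Suppose that this cone misses the open positive orthant. By separation, there is a non-zero vector $(\nu_*,\nu)\ge0$ whose scalar product with every $V(x,y)$ is at most 0. For $y=2x>0$, all $G_j$ are positive, so $\nu_*>0$. Dividing by $\nu_*$ gives (3.1) for $\rho$. This contradicts $\rho<\rho_\infty(\tau)$.

Hence there are finitely many pairs $(x^u,y^u)$ with
$$\sum_uC^\infty(x^u)>\rho\sum_uC^\infty(y^u),\qquad\sum_uG_j(x^u,y^u)>0\quad\text{for all }j. \tag{A.14}$$
By continuity, we may take all their coordinates positive and rational. After a common dilation $x\mapsto L_0\circ x$, they are positive integers. Let $m$ be the largest of them.

Take one copy of $A$ for each index $u$ and each $i\in\mathbb Z_m$, and denote its arcs by $(a,u,i)$. For each degree $j$ and each $i\in\mathbb Z_m$, create an O/D pair with demand $L^{1/(j+1)}$ and the two paths
$$\begin{aligned}P_{j,i}&=\{(a,u,i+l):\ \beta_a=j,\ u\text{ arbitrary},\ 0\le l<x_a^u\},\\ Q_{j,i}&=\{(a,u,i+l):\ \beta_a=j,\ u\text{ arbitrary},\ 0\le l<y_a^u\}.\end{aligned}$$

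If all pairs use their $P$-paths, then copy $(u,i)$ carries the flow $L\circ x^u$. As $L\to\infty$, the costs of $P_{j,i}$ and $Q_{j,i}$, divided by $L^{j/(j+1)}$, tend to
$$\sum_u\sum_{a:\,\beta_a=j}x_a^u\,\tau_a^\infty(x^u)\qquad\text{and}\qquad\sum_u\sum_{a:\,\beta_a=j}y_a^u\,\tau_a^\infty(x^u),$$
respectively. By (A.14), the second limit is strictly larger. A deviating agent changes the flow of each arc by at most $1=o(L^{w_a})$, which does not affect these limits. So, for large $L$, this flow is both a non-atomic equilibrium and a pure Nash equilibrium.

Its total cost is $mL\big(\sum_uC^\infty(x^u)+o(1)\big)$. If all pairs use their $Q$-paths, the total cost is $mL\big(\sum_uC^\infty(y^u)+o(1)\big)$. The first inequality in (A.14) completes the proof. $\square$

### A.6 Proof of Theorem 3.5

**Necessity.** Let $\rho_\infty(\tau)=1$. Then $\tau$ is tame. By (3.1), the function $C^\infty$ has at every point $x$ an affine minorant that touches it at $x$. So $C^\infty$ is convex, and $\partial_aC^\infty=\nu_{\beta_a}\tau_a^\infty$ on the open orthant. This is then an identity of polynomials. Comparing the coefficients of $x_a^{\beta_a}$ gives $\nu_{\beta_a}=\beta_a+1$. The symmetry of the Hessian of $C^\infty$ now yields (3.2).

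**Sufficiency.** All monomials of $\tau_a^\infty$ have weight $1-w_a$. Hence $\sum_bw_bx_b\,\partial_b\tau_a^\infty=(1-w_a)\tau_a^\infty$. Condition (3.2) therefore gives
$$\partial_aC^\infty=\tau_a^\infty+\sum_bx_b\,\partial_a\tau_b^\infty=\tau_a^\infty+(\beta_a+1)\sum_bw_bx_b\,\partial_b\tau_a^\infty=(\beta_a+1)\,\tau_a^\infty. \tag{A.15}$$
If $C^\infty$ is convex, its gradient inequality is (3.1) with $\rho=1$ and $\nu_j=j+1$.

**Monotone maps.** Let $\tau$ be monotone. Then $\langle\tau(x),y\rangle\le C(x)+C(y)$ for all $x,y\ge0$. Take $y=(|A|+1)x_ae_a$ and sum over $a$. This gives
$$C(x)\le\sum_aC\big((|A|+1)x_ae_a\big).$$
So $C(L\circ\mathbf 1_A)=O(L)$ as $L\to\infty$. Since the coefficients are non-negative, $\tau$ is tame.

The map $\tau^\infty$ is monotone as well, because
$$\langle\tau^\infty(x)-\tau^\infty(y),x-y\rangle=\lim_{L\to\infty}\frac1L\big\langle\tau(L\circ x)-\tau(L\circ y),\,L\circ x-L\circ y\big\rangle .$$

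Now assume (3.2). By (A.15), the Jacobian of $\tau^\infty$ is $J^\infty=\operatorname{diag}(w)\,\nabla^2C^\infty$. Let $v$ be an eigenvector of the symmetric matrix $\nabla^2C^\infty(x)$ with eigenvalue $\theta$, where $x>0$. Then
$$0\le\langle J^\infty v,v\rangle=\theta\sum_aw_av_a^2 .$$
So $\theta\ge0$, and $C^\infty$ is convex.

**Small asymmetry.** Let all $\beta_a$ equal $\beta\ge1$, and let $\tau$ have asymmetry at most $\alpha$. Then $\tau$ is monotone and thus tame. The map $\tau^\infty$ is homogeneous of degree $\beta$, and its Jacobian at $x$ is $\lim_{t\to\infty}t^{1-\beta}J(tx)$. So it also has asymmetry at most $\alpha$. Lemma 3.1 and Young's inequality give
$$(\beta+1)\langle\tau^\infty(x),y\rangle\le\beta\,C^\infty(x)+R(\beta,\alpha)\,C^\infty(y).$$
This is (3.1) with $\nu_\beta=\beta+1$ and $\rho=R(\beta,\alpha)$. The estimate for small $\alpha$ follows from (1.1), since $q\le2\alpha\beta/(\beta+1)^2$. $\square$
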